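\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hyp}{Hypothesis (H)}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}

\title{Dynamical universality and chaos in aggregation-diffusion systems without detailed balance on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behaviour of multi-species aggregation-diffusion systems with linear diffusion and even kernels when detailed balance fails. We prove that these systems are dynamically universal: every smooth flow on a closed manifold appears, up to an arbitrarily small error in the vector field, on an invariant manifold whose translates attract all nearby solutions. This holds for a prescribed kernel, such as any top-hat, with no self-interaction and sufficiently many species. It also holds for two species if the kernels may be chosen. In both settings, chaotic attractors exist for open sets of parameters. For the three-species top-hat model, in which Potts \& Lewis observed irregular patterns numerically, we prove that a Lorenz attractor occurs among even solutions for a suitable radius. The proofs start from the third-order expansion of the Gibbs fixed point equation at a bifurcation point, and show that without detailed balance its coefficients can be prescribed.
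\end{abstract}

\noindent\textbf{Keywords:} aggregation-diffusion systems $\cdot$ non-reciprocal interactions $\cdot$ long-time behaviour $\cdot$ realisation of vector fields $\cdot$ strange attractors

\noindent\textbf{MSC:} 35B32, 35B41, 35Q92, 35R09, 37D45, 37L10

\section{Introduction}

This paper concerns the $n$-species system
\begin{equation}\label{eq:sys}
\p_t u_i=\p_x\Big(\sigma_i\,\p_xu_i+u_i\sum_{j=1}^n\p_x(W_{ij}*u_j)\Big),\qquad x\in\T=\R/2\pi\mathbb Z,
\end{equation}
with diffusivities $\sigma_i>0$ and even kernels $W_{ij}$. Each density $u_i$ has mean one, and we write
\[
W*u(x)=\frac1{2\pi}\int_\T W(x-y)u(y)\,dy,\qquad \widehat W(k)=\frac1{2\pi}\int_\T W(x)e^{-ikx}\,dx .
\]
Other lengths and masses reduce to this case by scaling. In ecology one often takes a single kernel and a matrix of interaction strengths,
\begin{equation}\label{eq:common}
W_{ij}=\alpha_{ij}W,
\end{equation}
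with $W$ a top-hat. We refer to \cite{PHP,WS} for the modelling background and to \cite{GHLP22,JPZ} for well-posedness.

The long-time behaviour is best understood under the \emph{detailed balance} condition
\begin{equation}\label{eq:DB}
\pi_iW_{ij}=\pi_jW_{ji}\quad\text{for some }\pi_1,\dots,\pi_n>0 .
\end{equation}
Then \eqref{eq:sys} is a gradient flow, and bounded solutions approach the set of stationary states. However, \eqref{eq:DB} fails as soon as one population pursues another that avoids it. Our aim is to find out which dynamics are then possible.

\subsection{The reciprocal case revisited}

Stationary states of \eqref{eq:sys} are the fixed points of the Gibbs map $u_i\mapsto Z_i^{-1}\exp(-\sigma_i^{-1}\sum_jW_{ij}*u_j)$, where $Z_i$ normalises the mean. Carrillo, Gvalani, Pavliotis \& Schlichting \cite{CGPS} applied the Crandall--Rabinowitz theorem to this map for $n=1$. Carrillo \& Salmaniw \cite{CS} treated two species under \eqref{eq:DB} by expanding the map to third order. They showed that the direction of a branch at wavenumber $k$ depends on a resonant correction from the non-critical wavenumber $2k$. For $n=\sigma_1=1$ and $\widehat W(k)=-1$, the branch is supercritical when
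\begin{equation}\label{eq:CS}
\tfrac12 g_{2k}-1<0,\qquad g_{2k}:=\big(1+\widehat W(2k)\big)^{-1}.
\end{equation}
For two species, $g_{2k}$ is replaced by the inverse of a matrix, and the cubic terms are tested against the null vector of the linearisation.

This computation is our starting point. We carry it out at bifurcation points of high multiplicity and use it in reverse: we first select the cubic terms, and then find interactions that produce them.

\subsection{Systems without detailed balance}

Potts \& Lewis \cite{PL} studied \eqref{eq:sys}--\eqref{eq:common} with a top-hat kernel and $\alpha_{ii}=0$. For three species, their simulations show a sequence of period doublings followed by irregular patterns, which suggests chaos. A weakly nonlinear analysis of a two-species system is given in \cite{GHLP24}. Standing and travelling waves in non-reciprocal systems are studied by linear analysis and simulation in \cite{RPK}, and Gess \& Nikolaev \cite{GN} have recently extended the rigorous bifurcation analysis to a non-reciprocal two-species system. To our knowledge, the rigorous results on attractors of \eqref{eq:sys} stop at stationary and time-periodic states, and it has remained open whether chaos occurs for any choice of even kernels.

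We show that it does, and that every structurally stable finite-dimensional flow occurs as well. The model for such a statement is Smale's theorem on competing species \cite{Smale}. For parabolic equations, the realisation of vector fields on centre manifolds was developed by Pol\'a\v cik \cite{Pol}, Dancer \& Pol\'a\v cik \cite{DP} and Vakulenko \cite{Vak}. We follow this general strategy, and we borrow from \cite{Vak} the use of slow--fast networks as an intermediate step. Those works design a nonlinearity or a spatially varying coefficient. Neither is available in \eqref{eq:sys}, which is quadratic and translation invariant. Three observations take their place.

\begin{itemize}
\item \textbf{Left and right null vectors.} Under \eqref{eq:DB} these determine each other. Without \eqref{eq:DB} they are independent, and with enough species they produce any symmetric cubic form.
\item \textbf{The resonant correction.} With two species we make the wavenumbers $1,3,9,\dots$ critical. Each pair of them interacts through its own non-critical wavenumber, so the correction in \eqref{eq:CS} supplies a free coefficient for every ordered pair.
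\item \textbf{Phase locking.} Each critical mode carries a phase that could drift. In both constructions the cubic terms lock all phases but one. This gives attraction against all small perturbations, even or not.
\end{itemize}

Section \ref{sec:results} states the results, and Section \ref{sec:prelim} collects facts on invariant manifolds. In Section \ref{sec:amp} we derive the amplitude equation and show how to return from it to \eqref{eq:sys}. Sections \ref{sec:I} and \ref{sec:II} prove the two universality theorems, and Section \ref{sec:lorenz} treats three species. A Fourier computation is deferred to the Appendix.

\section{Statement of main results}\label{sec:results}

We regard \eqref{eq:sys} as a semiflow on the functions in $H^1(\T;\R^n)$ whose components have mean one. Throughout, $X$ is a smooth vector field on a closed manifold $\Sigma$, $r\ge1$ is an integer, and $\delta>0$. All of these are arbitrary.

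\begin{definition}\label{def:real}
System \eqref{eq:sys} \emph{realises $X$ with accuracy $(r,\delta)$} if there are a constant $c>0$, a vector field $X'$ with $\|X'-X\|_{C^r}<\delta$, and a $C^{r+1}$ embedding $U$ of $\Sigma$ into the positive, even densities, such that the following hold.
\begin{enumerate}
\item[i.)] $U(p(t))$ solves \eqref{eq:sys} whenever $\dot p=cX'(p)$.
\item[ii.)] No two of the profiles $U(p)$ are translates of each other, and the set $\mathcal M$ of all their translates is Lyapunov stable.
\item[iii.)] For every solution $u$ starting close enough to $\mathcal M$, there are $\theta\in\T$ and an orbit $p(t)$ of $cX'$ such that $\|u(\cdot+\theta,t)-U(p(t))\|_{H^1}\to0$ exponentially as $t\to\infty$.
\end{enumerate}
\end{definition}

Our first result concerns a prescribed kernel, on which we assume the following.

\begin{hyp}
$W\in \mathrm{BV}(\T)$ is even, and there is $k_0\geq 1$ such that $|\widehat W(k)|\le|\widehat W(k_0)|$ and $\widehat W(k)\ne\widehat W(k_0)$ for all $k\ge1$ with $k\neq k_0$.
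\end{hyp}

\begin{theorem}[Universality, prescribed kernel]\label{thm:kernel}
Assume \textup{(H)}. There are $n\in\mathbb N$ and a real matrix $(\alpha_{ij})$ with zero diagonal such that \eqref{eq:sys}--\eqref{eq:common} with $\sigma_i=1$ realises $X$ with accuracy $(r,\delta)$. The same is true for all nearby matrices and diffusivities.
\end{theorem}

\begin{theorem}[Universality, two species]\label{thm:two}
Let $n=2$. There are even trigonometric polynomials $W_{11},W_{12},W_{21},W_{22}$ such that \eqref{eq:sys} with $\sigma_i=1$ realises $X$ with accuracy $(r,\delta)$. The same is true for all nearby diffusivities and even kernels in any finite-dimensional space of trigonometric polynomials containing these.
\end{theorem}

\begin{corollary}[Robust chaos]\label{cor:chaos}
In the setting of either theorem, there is a non-empty open set of parameters for which \eqref{eq:sys} has an asymptotically stable invariant set carrying, modulo translations, a transitive Anosov flow. This flow has positive topological entropy and dense periodic orbits, and no solution starting near the set converges to a stationary state.
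\end{corollary}

\begin{proof}
Let $X$ generate the geodesic flow of a closed hyperbolic surface. For small $\delta$, the flow of $X'$ is Anosov and orbit equivalent to that of $X$ \cite{KH}. It therefore has the stated properties and no equilibria. The last assertion follows from iii.).
\end{proof}

\begin{remark}\
\begin{itemize}
\item Hypothesis (H) holds with $k_0=1$ for every bounded, non-constant kernel that is monotone in $|x|$. Up to a sign and a constant, such a kernel is a superposition of top-hats, and $|\sin kR|<k\sin R$ for $0<R<\pi$ and $k\ge2$.
\item Theorem \ref{thm:two} is optimal in the number of species, since \eqref{eq:DB} always holds when $n=1$.
\item A flow on a ball extends to a sphere. Hence every hyperbolic attractor of a smooth flow in $\R^d$ occurs, up to orbit equivalence.
\item The number of species in Theorem \ref{thm:kernel}, and the degree of the kernels in Theorem \ref{thm:two}, depend on $X$, $r$ and $\delta$. The attractors lie close to the homogeneous state, and we make no claim about initial data far from them.
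\end{itemize}
\end{remark}

\subsection{An application to the three-species model of Potts \& Lewis}

Theorem \ref{thm:kernel} gives attracting chaos in the model of \cite{PL} for every radius of the top-hat, but with many species. We now show that chaos already occurs with three. Let $W$ be the top-hat of radius $2\pi/3$, normalised so that $\widehat W(1)=1$, and set
\begin{equation}\label{eq:astar}
\alpha^*=\begin{pmatrix}0&1&0\\0&0&-1\\-2&-3&0\end{pmatrix}.
\end{equation}

\begin{theorem}[Lorenz attractor, three species]\label{thm:lorenz}
Consider \eqref{eq:sys}--\eqref{eq:common} with this kernel, $n=3$ and $\alpha_{ii}=0$. There is an open set of parameters $(\sigma_i,\alpha_{ij})$, accumulating at $\sigma_i=1$ and $\alpha=\alpha^*$, with the following property. The semiflow on even densities has a three-dimensional, locally invariant and exponentially attracting manifold that contains a geometric Lorenz attractor. In particular, \eqref{eq:sys} has a compact invariant set of positive densities with positive topological entropy.
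\end{theorem}

\begin{remark}\
\begin{itemize}
\item Three species are necessary when $\alpha_{ii}=0$. Indeed, let $n=2$. If $\alpha_{12}\alpha_{21}>0$, then \eqref{eq:DB} holds. If $\alpha_{12}\alpha_{21}<0$, the interaction terms cancel in the time derivative of $\int(|\alpha_{21}|u_1\log u_1+|\alpha_{12}|u_2\log u_2)$, which is therefore a strict Lyapunov functional. If $\alpha_{12}\alpha_{21}=0$, one species solves the heat equation and both tend to constants.
\item Unlike Corollary \ref{cor:chaos}, Theorem \ref{thm:lorenz} asserts attraction only among even solutions. Its parameters are not those simulated in \cite{PL}.
\item The proof uses the computer-assisted theorem of \cite{CTZ} on the Shimizu--Morioka equations. Our other results do not depend on it.
\end{itemize}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

A compact invariant $C^{r+1}$ submanifold of a flow is \emph{normally attracting} if there are $C>0$, $a\ge0$ and $b>(r+1)a$ such that the linearised flow is bounded by $Ce^{a|t|}$ on its tangent bundle for all $t$, and by $Ce^{-bt}$ on its normal bundle for $t\ge0$. We say that a vector field $Y$ \emph{carries $X$ at speed $c>0$ along $\iota$} if $\iota$ is a $C^{r+1}$ embedding of $\Sigma$ with normally attracting image and
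\[
\|c^{-1}\iota^*Y-X\|_{C^r}<\delta .
\]
By Gr\"onwall's inequality on $\Sigma$, we may then take
\begin{equation}\label{eq:rate}
a\le c\,C_X,
\end{equation}
where $C_X$ depends only on $X$ and $\delta$. We will often use the following observation.

\begin{itemize}
\item[\textbf{(T)}] Suppose a manifold is normally attracting inside an invariant submanifold $N$, with rates $a,b$. If the linearised flow along it contracts transversally to $N$ at a rate $b'>(r+1)a$, then it is normally attracting in the whole space.
\end{itemize}
Indeed, the flow on the normal bundle is block triangular with bounded coefficients, so it contracts at any rate below $\min\{b,b'\}$.

\begin{lemma}[Persistence]\label{lem:pers}
Let $Y$ be a $C^{r+1}$ vector field on an open subset of $\R^d$ that carries $X$ at speed $c$ along $\iota$.
\begin{enumerate}
\item[a.)] The set $\iota(\Sigma)$ is Lyapunov stable, and every nearby orbit converges exponentially to an orbit on it.
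\item[b.)] Every $Y'$ sufficiently $C^{r+1}$-close to $Y$ near $\iota(\Sigma)$ carries $X$ at speed $c$ along some $\iota'$ that is $C^{r+1}$-close to $\iota$. Moreover, $\iota'(\Sigma)$ contains every compact invariant set of $Y'$ in a fixed neighbourhood of $\iota(\Sigma)$.
\item[c.)] If $\iota(\Sigma)$ lies in a linear subspace to which $Y$ and $Y'$ are tangent, then so does $\iota'(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts a.) and b.) are the theorem of Fenichel \cite{F71} and Hirsch, Pugh \& Shub \cite[Theorem 4.1]{HPS}. For c.), apply b.) inside the subspace. The resulting closed manifold is contained in $\iota'(\Sigma)$, has the same dimension and meets every component, so the two coincide.
\end{proof}

\begin{lemma}[Slow--fast systems]\label{lem:sf}
Consider a smooth system $\dot\xi=\tau F(\xi,\eta,\tau)$, $\dot\eta=H(\xi,\eta,\tau)$. Suppose $H(\xi,\eta_0(\xi),0)=0$ for a smooth function $\eta_0$, and that all eigenvalues of $\p_\eta H$ at these points have negative real part. If $F(\xi,\eta_0(\xi),0)$ carries $X$ at speed $c$ along $\iota$, then for small $\tau>0$ the system carries $X$ at speed $\tau c$, along an embedding that tends to $(\iota,\eta_0\circ\iota)$ as $\tau\to0$.
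\end{lemma}

\begin{proof}
By Fenichel's theorem \cite{F79}, there is a locally invariant graph $\eta=\eta_\tau(\xi)$ over a compact neighbourhood of $\iota(\Sigma)$, with $\eta_\tau\to\eta_0$ in $C^{r+1}$. The flow contracts transversally to it at a rate independent of $\tau$. On the graph, Lemma \ref{lem:pers} applies to $F(\xi,\eta_\tau(\xi),\tau)$. We conclude by \eqref{eq:rate} and (T).
\end{proof}

\begin{lemma}\label{lem:cube}
For some $d$, there is a smooth vector field $\widetilde X$ on $\R^d$ that carries $X$ at speed $1$ along an embedding into $(1,2)^d$.
\end{lemma}

\begin{proof}
Embed $\Sigma$ in $(1,2)^d$, and let $\pi$ be the nearest-point projection onto it. Near $\Sigma$ set $\widetilde X(\xi)=X(\pi\xi)-b(\xi-\pi\xi)$, and extend smoothly. Then $\widetilde X=X$ on $\Sigma$, and its derivative equals $-b$ on normal vectors. The normal bundle thus contracts at rate $b$, which we take large.
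\end{proof}

\section{Reduction to an amplitude equation}\label{sec:amp}

Write $u=\one+w$, $\sW=(W_{ij})$ and $D=\operatorname{diag}(\sigma_i)$, where $\one=(1,\dots,1)^T$. With $\circ$ denoting the componentwise product, \eqref{eq:sys} becomes
\begin{equation}\label{eq:w}
\p_tw=\mathcal R(w):=\p_x^2(Dw+\sW*w)+\p_x(w\circ\p_x\sW*w)
\end{equation}
on functions of mean zero. The linear part acts on the $k$th Fourier coefficient as $-k^2M_k$, where
\[
M_k:=D+\widehat{\sW}(k)=M_{-k}
\]
is a real matrix. Convolution with a BV kernel maps $H^1$ into $H^2$. Hence the linear part is sectorial in $L^2$ with domain $H^2$, and the nonlinearity is a bounded quadratic map from $H^1$ to $L^2$.

\subsection{The centre manifold}

Let $\lambda=(D,\sW)$ vary in a finite-dimensional affine family. Suppose that at $\lambda=\lambda_0$ every eigenvalue of every $M_k$, $k\ge1$, is zero or has positive real part. Since $M_k\to D$, the generalised kernel $E_c$ of the linear part is finite-dimensional, and the rest of the spectrum is separated from the imaginary axis. Let $\Pi$ be the spectral projection onto $E_c$. We use the centre manifold theorem in the following standard form; see \cite[Ch.~6]{Henry}, and \cite[Ch.~2]{HI} and \cite{Sim} for versions that allow $D$ to vary.

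\begin{proposition}[Centre manifold]\label{prop:cm}
For any prescribed finite smoothness, there is a map $h(v,\lambda)\in H^2\cap\ker\Pi$ of that class, defined for $(v,\lambda)$ near $(0,\lambda_0)$, with $h(0,\lambda)=0$ and $\p_vh(0,\lambda_0)=0$. It commutes with translations and reflections, and has the following properties.
\begin{enumerate}
\item[a.)] The function $w=v+h(v,\lambda)$ solves \eqref{eq:w} whenever $\dot v=f(v,\lambda):=\Pi\mathcal R(v+h(v,\lambda))$.
\item[b.)] After the nonlinearity is cut off outside a fixed ball around $0$, every solution $w$ starting near $0$ has a companion solution $\tilde w$ on the graph of $h$ with
\[
\|w(t)-\tilde w(t)\|_{H^1}\le Ce^{-\gamma t}\,\|(I-\Pi)w(0)-h(\Pi w(0),\lambda)\|_{H^1},\qquad t\geq0,
\]
for some $C,\gamma>0$.
\end{enumerate}
The same holds in the subspace of even functions.
\end{proposition}

\subsection{The cubic terms}

For the rest of this section, let $\lambda_0=(I,\sW)$ and $\sL=I+\sW*$. Let $\mathcal K$ be the set of $k\ge1$ with $\det M_k=0$. We assume:
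\begin{itemize}
\item[\textbf{(C)}] Every eigenvalue of every $M_k$, $k\geq1$, has positive real part or is zero and semisimple. No element of $\mathcal K$ is the sum of two, possibly equal, elements of $\mathcal K$.
\end{itemize}
Let $G$ be the Fourier multiplier with symbol $M_k^{-1}$ for $|k|\notin\mathcal K\cup\{0\}$, and $0$ otherwise. We unfold the bifurcation point by $\lambda_\eps=(I,\sW+\eps^2\sV)$, where $\sV$ is a matrix of even BV kernels.

\begin{lemma}[Amplitude equation]\label{lem:amp}
Under \textup{(C)}, the fields $\eps^{-3}f(\eps v,\lambda_\eps)$ converge as $\eps\to0$, in $C^{r+1}$ on bounded subsets of $E_c$, to
\begin{equation}\label{eq:amp}
\mathcal A(v):=-\p_x^2\,\Pi\Big[-\sV*v+\tfrac12\,v\circ G(v\circ v)-\tfrac13\,v\circ v\circ v\Big].
\end{equation}
\end{lemma}

\begin{proof}
At $\lambda_\eps$, we can write
\[
\mathcal R(w)=\p_x^2\big(\sL w-\tfrac12w\circ w\big)+\p_x(w\circ\p_x\sL w)+\eps^2\big[\p_x^2\sV*w+\p_x(w\circ\p_x\sV*w)\big].
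\]
Take $w=\eps v+h(\eps v,\lambda_\eps)=\eps v+\eps^2h_2+O(\eps^3)$. Since $\sL v=0$, we have
\[
\mathcal R(w)=\eps^2\p_x^2\big(\sL h_2-\tfrac12v\circ v\big)+O(\eps^3).
\]
By (C), $\Pi\sL=0$ and $v\circ v$ has no modes in $\pm\mathcal K$. Hence $f=O(\eps^3)$. The invariance of the graph, $(I-\Pi)\mathcal R=\p_vh\,f$, now forces the $\eps^2$ term to vanish. Therefore
\[
h_2=\tfrac12G(v\circ v),\qquad \p_x\sL h_2=v\circ\p_xv .
\]
The coefficient of $\eps^3$ in $\Pi\mathcal R(w)$ is then $\Pi[\p_x^2\sV*v-\p_x^2(v\circ h_2)+\p_x(v\circ v\circ\p_xv)]=\mathcal A(v)$. Finally, choose $h$ of class $C^{r+4}$. By Taylor's formula in $\eps$, the quotient $\eps^{-3}f(\eps v,\lambda_\eps)$ extends to $\eps=0$ as a $C^{r+1}$ function of $(\eps,v)$.
\end{proof}

The bracket in \eqref{eq:amp} is, up to sign, the Lyapunov--Schmidt reduction of the Gibbs equation $\log u+\sW*u=\text{const}$. For one species and one mode, its cubic coefficient is the quantity in \eqref{eq:CS}.

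\subsection{From amplitudes to densities}

In both constructions we will have coordinates $z=(z_0,\dots,z_N)\in\mathbb C^{N+1}$ on $E_c$, given by
\[
v=\sum_{j=0}^N\big(z_je^{ik_jx}+\bar z_je^{-ik_jx}\big)e_j,
\]
where $e_j\in\R^n$ and each $k_j$ is a multiple of $k_0$. Reflection acts by $z\mapsto\bar z$, and translation by $z_j\mapsto e^{ik_j\theta}z_j$. Every $z$ with $z_0\ne0$ is a translate of exactly one point of the slice
\[
S:=\{z\in\mathbb C^{N+1}:\ z_0\in(0,\infty)\}.
\]

\begin{proposition}\label{prop:transfer}
Assume \textup{(C)}. Suppose that $\mathcal A$ is tangent to $S$, and that $\mathcal A|_S$ carries $X$ along an embedding with values in $\R^{N+1}$. Then, for small $\eps>0$, system \eqref{eq:sys} realises $X$ with accuracy $(r,\delta)$ for $\lambda=\lambda_\eps$ and for all $\lambda$ in the family sufficiently close to $\lambda_\eps$.
\end{proposition}

\begin{proof}
Let $Y(z)=\eps^{-3}f(\eps z,\lambda)$, which generates the reduced flow in the time $\eps^2t$. On $S$, define
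\[
\omega=\frac{\operatorname{Im}Y_0}{k_0z_0},\qquad Y^S_j=Y_j-ik_j\omega z_j .
\]
The field $Y^S$ is tangent to $S$. By translation invariance, the orbits of $Y$ with $z_0\neq0$ are $z_j=e^{ik_j\theta}\zeta_j$, where $\dot\zeta=Y^S(\zeta)$ and $\dot\theta=\omega(\zeta)$. By reflection invariance, $Y$ is real at real points, so that $\omega=0$ and $Y^S=Y$ there.

By Lemma \ref{lem:amp}, $Y^S$ is $C^{r+1}$-close to $\mathcal A|_S$ on compact sets when $\eps$ is small and $\lambda$ is close to $\lambda_\eps$. Lemma \ref{lem:pers} shows that $Y^S$ carries $X$ along a real embedding $\iota$. Set
\[
U(p)=\one+\eps\iota(p)+h(\eps\iota(p),\lambda).
\]
These profiles are even, and positive for small $\eps$. Property i.) follows from Proposition \ref{prop:cm} a.). No two profiles are translates, because their projections onto $E_c$ are distinct points of $S$.

By Lemma \ref{lem:pers} a.), an orbit $\zeta$ starting near $\iota(\Sigma)$ stays near it and converges exponentially to an orbit on it. Since $\omega$ vanishes on $\iota(\Sigma)$, the shift $\theta(t)$ converges exponentially as well. This proves ii.) and iii.) within the centre manifold. If a general solution starts close to $\mathcal M$, then so does its companion from Proposition \ref{prop:cm} b.). Both remain close to $\mathcal M$, where the cut-off is inactive, and their difference decays exponentially. This proves ii.) and iii.) in full.
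\end{proof}

\section{Proof of universality I: a prescribed kernel}\label{sec:I}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Absorbing a constant into $\alpha$, we may assume that $\widehat W(k_0)=1$. Then $-1\le\widehat W(k)<1$ for all other $k\geq1$.

\medskip\noindent\textbf{Step 1: A quadratic field carries $X$.} By Lemma \ref{lem:cube}, polynomial approximation and Lemma \ref{lem:pers}, some polynomial field $\sum_{|\beta|\le m}p_\beta\xi^\beta$ carries $X$. We lower its degree by adding fast variables, a classical device from chemical kinetics. For each multi-index with $1\le|\beta|\le m$, fix a factorisation $\xi^\beta=\xi_{i(\beta)}\xi^{\beta'}$. With $\eta_0:=1$, consider
\[
\dot\xi=\tau\sum_{|\beta|\le m}p_\beta\eta_\beta,\qquad \dot\eta_\beta=-\eta_\beta+\xi_{i(\beta)}\eta_{\beta'} .
\]
The fast equations have the equilibrium $\eta_\beta=\xi^\beta$, and their Jacobian is triangular with diagonal $-1$. By Lemma \ref{lem:sf}, this system carries $X$ for small $\tau$. We thus have a polynomial field $P$ of degree at most two, on some $\R^N$, that carries $X$ along an embedding $\iota$.

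\medskip\noindent\textbf{Step 2: The target amplitude equation.} Write $z=(z_0,z')$ with $z'\in\mathbb C^N$, and let $\kappa>0$ be small. Set $\Lambda z=(z_0,-z')$. Let $T$ be the symmetric trilinear map with real coefficients such that
\[
T(z,z,z)=\big(-z_0^3,\ z_0^2z'+\kappa z_0^3P(z'/z_0)\big).
\]
We claim that the equation
\begin{equation}\label{eq:targetI}
\dot z=\Lambda z+T(z,z,\bar z)
\end{equation}
satisfies the conditions imposed on $\mathcal A$ in Proposition \ref{prop:transfer}. Its first component is $\dot z_0=z_0(1-|z_0|^2)$, so it is tangent to $S$. The term $z_0^2z'$ contributes $\frac13z_0^2\overline{z'}+\frac23|z_0|^2z'$ to $T(z,z,\bar z)$. On $S$, with $z_0=\rho$ and $z'=\xi+i\eta$, we therefore obtain
\[
\dot\rho=\rho(1-\rho^2),\qquad
\dot\xi=(\rho^2-1)\xi+\kappa\operatorname{Re}J,\qquad
\dot\eta=(\tfrac13\rho^2-1)\eta+\kappa\operatorname{Im}J .
\]
Here $J$ is a polynomial independent of $\kappa$, which equals $\rho^3P(\xi/\rho)$ when $\eta=0$. Hence $\{\rho=1,\ \eta=0\}$ is invariant, and on it $\dot\xi=\kappa P(\xi)$. Along $\iota(\Sigma)$, the transversal linearisation is block diagonal, with blocks $-2$ and $-\frac23I+O(\kappa)$. The tangential rate is $O(\kappa)$, so the claim follows from (T). We now fix $\kappa$.

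\medskip\noindent\textbf{Step 3: Choice of the null vectors.} We seek row vectors $E_a$ and column vectors $\ell_a$ in $\R^{N+1}$, $a=1,\dots,n_0$, such that for all $z$
\begin{equation}\label{eq:moments}
\sum_a\ell_a(E_az)=z,\qquad\sum_a\ell_a(E_az)^2=0,\qquad\sum_a\ell_a(E_az)^3=-2T(z,z,z).
\end{equation}
Comparing coefficients, this prescribes the sums $\sum_a\ell_aE_a^\beta$ for $1\le|\beta|\le3$. Let $n_0$ be the number of these multi-indices. Distinct monomials are linearly independent, so we can choose the points $E_a$ such that the square matrix $(E_a^\beta)$ is invertible. Then \eqref{eq:moments} has a solution $(\ell_a)$.

Let $E$ be the matrix with rows $E_a$, and $\ell$ the matrix with columns $\ell_a$. The first identity says that $\ell E=I$, so $E\ell$ is a projection. Polarising the third gives
\begin{equation}\label{eq:polar}
\ell\big(Ez\circ Ez\circ E\bar z\big)=-2T(z,z,\bar z).
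\end{equation}

\medskip\noindent\textbf{Step 4: The interaction matrix.} To remove self-interaction, we take three copies of each species. Let $n=3n_0$ and
\[
\alpha=-B\otimes\big(E(I+\eps^2\Lambda)\ell\big),\qquad B=\frac12\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
This matrix has zero diagonal, because $B$ does. The eigenvalues of $B$ are $1$, with eigenvector $\one$, and $-\frac12$. At $\eps=0$, the matrix $M_k=I-\widehat W(k)\,B\otimes E\ell$ is therefore diagonalisable, with eigenvalues
\[
1-\widehat W(k),\qquad 1+\tfrac12\widehat W(k),\qquad 1 .
\]
Hence (C) holds with $\mathcal K=\{k_0\}$. The space $E_c$ consists of the functions $v=(\one\otimes Ez)e^{ik_0x}+\text{c.c.}$, and $\Pi$ sends a Fourier coefficient $\one\otimes y$ at $k_0$ to $z=\ell y$.

It remains to evaluate \eqref{eq:amp}. The term $-\sV*v$ contributes $\Lambda z$. The coefficient of $v\circ v$ at $2k_0$ is $\one\otimes(Ez\circ Ez)$. By the second identity in \eqref{eq:moments}, this vector is fixed by $M_{2k_0}$, and hence by $G$. The coefficients of $v\circ G(v\circ v)$ and $v\circ v\circ v$ at $k_0$ are thus one and three times $\one\otimes(Ez\circ Ez\circ E\bar z)$. By \eqref{eq:polar},
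\[
\mathcal A(z)=k_0^2\Big[\Lambda z+\big(\tfrac12-1\big)\ell\big(Ez\circ Ez\circ E\bar z\big)\Big]=k_0^2\big[\Lambda z+T(z,z,\bar z)\big].
\]
This is a positive multiple of the field in \eqref{eq:targetI}. Proposition \ref{prop:transfer}, applied to the family of all diffusivities and matrices, completes the proof.
\end{proof}

\section{Proof of universality II: two species}\label{sec:II}

With two species, the null vectors no longer provide enough parameters. We use many critical wavenumbers instead, and take the parameters from the resonant correction $G$. The amplitude equations that we obtain are
\begin{equation}\label{eq:chain}
\dot z_j=z_j\Big(\mu_j-\gamma_j|z_j|^2+\sum_{i\ne j}C_{ji}|z_i|^2\Big)+F_jz_{j-1}^3,\qquad 0\le j\le N,
\end{equation}
with real coefficients and $z_{-1}:=0$. They are tangent to $S$ and to $\R^{N+1}$.

\subsection{Attainable amplitude equations}

\begin{lemma}\label{lem:attain}
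Fix $N$, numbers $\gamma_j>0$, and real numbers $\mu_j,F_j$. For a dense set of real coefficients $(C_{ji})$, there are $2\times2$ matrices $\sW,\sV$ of even trigonometric polynomials such that \textup{(C)} holds, $k_j=3^j$, and $\dot z=\mathcal A(z)$ is \eqref{eq:chain}.
\end{lemma}

\begin{proof}
We specify the matrices $M_k$ and set $\sW=2\sum_{k\ge1}(M_k-I)\cos kx$. Let $\ell_j$ be the row vector $(1-j,j)$. Then $\ell_j\one=1$, and any two of these vectors are linearly independent. For $0\le j\le N$, put
\[
M_{3^j}=I-\one\ell_j,\qquad \widehat\sV(\pm3^j)=-9^{-j}\mu_jI,
\]
and let all other coefficients of $\sV$ vanish. The matrix $M_{3^j}$ has eigenvalues $0$ and $1$, with right null vector $\one$ and left null vector $\ell_j$. All remaining $M_k$ will have positive eigenvalues. The numbers $3^j$ are odd, so (C) will hold.

For non-critical $k$, set $g_k=M_k^{-1}\one$. Write $v=\sum_j\zeta_je^{i3^jx}\one+\text{c.c.}$, with $\zeta_{-1}=\zeta_{N+1}=0$. By the computation in the Appendix, \eqref{eq:amp} reads
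\begin{equation}\label{eq:lac}
\begin{aligned}
9^{-j}\dot\zeta_j={}&9^{-j}\mu_j\zeta_j+\big(\tfrac12\ell_jg_{2\cdot3^j}-1\big)|\zeta_j|^2\zeta_j+\big(\tfrac32\ell_jg_{2\cdot3^j}-1\big)\bar\zeta_j^{\,2}\zeta_{j+1}\\
&+\big(\tfrac12\ell_jg_{2\cdot3^{j-1}}-\tfrac13\big)\zeta_{j-1}^3+\sum_{i\ne j}\big(\ell_jg_{3^i+3^j}+\ell_jg_{|3^i-3^j|}-2\big)|\zeta_i|^2\zeta_j .
\end{aligned}
\end{equation}
Substitute $\zeta_j=a_jz_j$, where $a_j>0$ is defined by $\frac23\,9^ja_j^2=\gamma_j$. The wavenumbers $2\cdot3^j$ and $3^i+3^j$, $i<j$, are all distinct. We take $M_k=I$ at every other non-critical $k$, and choose the vectors $g_k$ at these wavenumbers as follows.

First, we require $\ell_jg_{2\cdot3^j}=\frac23$. This removes the term $\bar\zeta_j^{\,2}\zeta_{j+1}$ and produces the coefficient $-\gamma_j$. For $j<N$, the number $\ell_{j+1}g_{2\cdot3^j}$ is still free, and we use it to obtain $F_{j+1}$. For $j=N$, we take $g_{2\cdot3^N}=\frac23\one$. Next, for $i<j$, we use the two free numbers $\ell_jg_{3^i+3^j}$ and $\ell_ig_{3^i+3^j}$ to obtain $C_{ji}$ and $C_{ij}$.

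It remains to find matrices $M_k$ with positive eigenvalues such that $M_kg_k=\one$. If $g_k$ is not parallel to $\one$, define $M_k$ by
\[
M_kg_k=\one,\qquad M_k\one=2\cdot\one-g_k .
\]
It has trace $2$ and determinant $1$, so both eigenvalues equal $1$. If $g_{2\cdot3^j}$ is parallel to $\one$, then it equals $\frac23\one$, and we take $M_{2\cdot3^j}=\frac32I$. Finally, $g_{3^i+3^j}$ is parallel to $\one$ only if $C_{ji}$ and $C_{ij}$ satisfy one non-trivial affine relation. The coefficients avoiding these relations form a dense set.
\end{proof}

\subsection{Construction of the dynamics}

We need a standard fact about ridge functions; compare \cite{Pin}.

\begin{lemma}\label{lem:ridge}
The functions $(1+Q)^{-2}$, with $Q$ affine and $|Q|\le\frac12$ on $[1,4]^d$, span a dense subspace of $C^{r+1}([1,4]^d)$.
\end{lemma}

\begin{proof}
For any affine $Q$, the map $t\mapsto(1+tQ)^{-2}$ is analytic near $t=0$, with values in the span. Its Taylor coefficients $(-1)^m(m+1)Q^m$ therefore lie in the closed span. Powers of affine functions span all polynomials, which are dense.
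\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\widetilde X$ and $d$ be as in Lemma \ref{lem:cube}, and fix $c>0$ with $(r+1)cC_X<\frac15$.

\medskip\noindent\textbf{Step 1: The coefficients.} For $\rho=(\rho_0,\dots,\rho_{d-1})\in[1,2]^d$, put $\xi=(\rho_0^2,\dots,\rho_{d-1}^2)$ and $\rho_{-1}=0$. Consider vector fields of the form
\begin{equation}\label{eq:slow}
\dot\rho_j=\rho_j\Big(\sum_{l=1}^Kp_{jl}\big(1+Q_l(\xi)\big)^{-2}-\rho_j^2\Big)+\rho_{j-1}^3,\qquad0\le j<d,
\end{equation}
with $Q_l$ as in Lemma \ref{lem:ridge}. The map $\rho\mapsto\xi$ is a diffeomorphism onto $[1,4]^d$, and $\rho_j\ge1$. Hence these fields are dense in $C^{r+1}([1,2]^d;\R^d)$. We choose one so close to $c\widetilde X$ that, by Lemma \ref{lem:pers}, it carries $X$ at speed $c$ inside $(1,2)^d$.

Let $N=d+2K-1$, and write $\xi=(|z_0|^2,\dots,|z_{d-1}|^2)$. For a large constant $\Gamma$, consider the following instance of \eqref{eq:chain}, in which $1\le l\le K$:
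\begin{equation}\label{eq:net}
\begin{aligned}
\dot z_j&=z_j\Big(\sum_{l=1}^Kp_{jl}|z_{d+2l-1}|^2-|z_j|^2\Big)+z_{j-1}^3,&&0\le j<d,\\
\dot z_j&=\Gamma z_j(1-|z_j|^2)+z_{j-1}^3,&&j=d+2l-2,\\
\dot z_j&=-z_j\big(\Gamma(1+Q_l(\xi))+|z_j|^2\big)+\Gamma z_{j-1}^3,&&j=d+2l-1 .
\end{aligned}
\end{equation}
The modes in the second line will stay close to $1$. They provide a constant input to the modes in the third line, which evaluate the ridge functions.

\medskip\noindent\textbf{Step 2: Real amplitudes.} Restrict \eqref{eq:net} to $z_j=\rho_j>0$. In the time $\Gamma t$, this is a slow--fast system with $\tau=1/\Gamma$ and slow variables $\rho_0,\dots,\rho_{d-1}$. At $\tau=0$, the fast equations have the equilibrium
\begin{equation}\label{eq:crit}
\rho_{d+2l-2}=1,\qquad\rho_{d+2l-1}=\big(1+Q_l(\xi)\big)^{-1}\in\big[\tfrac23,2\big].
\end{equation}
Their Jacobian is triangular, with diagonal entries $-2$ and $-(1+Q_l(\xi))$, and the slow field is \eqref{eq:slow}. By Lemma \ref{lem:sf}, for large $\Gamma$ the real system carries $X$ at speed $c$ in the original time. The embedding $\iota$ satisfies \eqref{eq:crit} up to an error that vanishes as $\Gamma\to\infty$.

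\medskip\noindent\textbf{Step 3: The phases.} On $S$, write $z_j=\rho_je^{i\phi_j}$, with $\phi_0=0$. Then
\[
\dot\phi_j=-F_j\,\frac{\rho_{j-1}^3}{\rho_j}\,\sin(\phi_j-3\phi_{j-1}),\qquad1\le j\le N .
\]
The linearisation at $\phi=0$ is triangular, with diagonal entries $-F_j\rho_{j-1}^3/\rho_j$. Along $\iota(\Sigma)$, the quantity $F_j\rho_{j-1}^3/\rho_j$ is at least $\frac12$, $\frac8{27}-o(1)$ and $\Gamma(\frac12-o(1))$ in the three lines of \eqref{eq:net}, respectively. Fix $\Gamma$ so that all of these exceed $\frac14$. Solutions of the linearised phase equations are then bounded by a multiple of $(1+t)^Ne^{-t/4}$, so they contract at rate $\frac15$. By \eqref{eq:rate}, the choice of $c$ and (T), the restriction of \eqref{eq:net} to $S$ carries $X$ along the real embedding $\iota$.

By Lemma \ref{lem:pers} b.) and c.), this remains true after a small change of the coefficients $C_{ji}$. We may therefore assume that Lemma \ref{lem:attain} applies, and Proposition \ref{prop:transfer} completes the proof.
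\end{proof}

\section{A Lorenz attractor for three species}\label{sec:lorenz}

Capi\'nski, Turaev \& Zgliczy\'nski \cite{CTZ} proved that the Shimizu--Morioka equations
\begin{equation}\label{eq:SM}
\dot\xi=\eta,\qquad\dot\eta=\xi-b\eta-\xi\zeta,\qquad\dot\zeta=-a\zeta+\xi^2
\end{equation}
have a geometric Lorenz attractor, in the sense of \cite{ABS}, for an open set of parameters $(a,b)$. Such an attractor has positive topological entropy and persists under small smooth perturbations of the vector field. We fix one such pair $(a,b)$.

It is known that \eqref{eq:SM} arises near a triple zero eigenvalue with a reflection symmetry \cite{SST}. We locate such a point in \eqref{eq:sys} by making the resonant wavenumber $2k$ in \eqref{eq:CS} critical as well.

\begin{proof}[Proof of Theorem \ref{thm:lorenz}]
We work with even functions and take $\lambda_0=(I,\alpha^*W)$.

\medskip\noindent\textbf{Step 1: The spectrum.} The kernel has coefficients $\widehat W(k)=\sin(2\pi k/3)/(k\sin(2\pi/3))$. Thus $\widehat W(1)=1$, $\widehat W(2)=-\frac12$, and $|\widehat W(k)|\le\frac14$ for $k\ge3$. The vectors
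\[
e_1=(1,-1,-1)^T,\qquad e_2=(0,-1,-2)^T,\qquad e_3=(1,2,-4)^T
\]
satisfy $\alpha^*e_1=-e_1$, $\alpha^*e_2=-e_2-e_1$ and $\alpha^*e_3=2e_3$. The last two vectors of the dual basis are $\ell_2=-\frac13(2,1,1)$ and $\ell_3=\frac19(1,2,-1)$. The eigenvalues of $M_k$ are $1-\widehat W(k)$, twice, and $1+2\widehat W(k)$. They are positive except for a double zero at $k=1$ and a simple zero at $k=2$. Hence Proposition \ref{prop:cm} applies, and $E_c$ consists of the functions
\[
v=2(y_1e_1+y_2e_2)\cos x+2y_3e_3\cos2x .
\]
At $\lambda_0$, the linear part of the reduced equation is $\dot y_1=y_2$, $\dot y_2=\dot y_3=0$. For every $\lambda$, the shift by $\pi$ gives the symmetry $(y_1,y_2,y_3)\mapsto(-y_1,-y_2,y_3)$.

\medskip\noindent\textbf{Step 2: The quadratic terms.} Since $h(v,\lambda_0)=O(|v|^2)$, the quadratic part of $f(\cdot,\lambda_0)$ is $\Pi\p_x(v\circ\p_x\alpha^*W*v)$. In terms of the Fourier coefficients $v_k$, the function to be projected has $k$th coefficient $-k\sum_m m\widehat W(m)\,v_{k-m}\circ\alpha^*v_m$. This equals
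\[
v_2\circ\alpha^*v_1+v_1\circ\alpha^*v_2\quad\text{for }k=1,\qquad-2\,v_1\circ\alpha^*v_1\quad\text{for }k=2 .
\]
The coefficients of $y_1y_3$ in $\dot y_2$, and of $y_1^2$ in $\dot y_3$, are therefore
\[
\ell_2(e_1\circ e_3)=-\tfrac43\qquad\text{and}\qquad2\ell_3(e_1\circ e_1)=\tfrac49 .
\]

\medskip\noindent\textbf{Step 3: The unfolding.} We vary $\sigma_1=s$, $\alpha_{31}=-p$ and $\alpha_{32}=-q$ near $(s,p,q)=(1,2,3)$. By symmetry, the linear part of $f$ splits into a block for $(y_1,y_2)$ and a block for $y_3$. We replace $y_2$ by the linear part of $\dot y_1$. This change of variables is the identity at $\lambda_0$, and it gives the linear part
\[
\dot y_1=y_2,\qquad\dot y_2=\mu y_1-\nu y_2,\qquad\dot y_3=-\beta y_3 .
\]
Its eigenvalues are the small eigenvalues of $-M_1$ and $-4M_2$. Now
\[
\chi_k(t):=\det(tI+M_k)=(t+s)\big((t+1)^2-q\widehat W(k)^2\big)+p\widehat W(k)^3 .
\]
We have $\chi_1(t)=(t^2+\nu t-\mu)(t+\kappa)$, where $\kappa=3$ at $\lambda_0$, and $-\beta/4$ is a simple root of $\chi_2$. Hence
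\begin{align*}
-\kappa\mu&=\chi_1(0)=p+s(1-q),\\
\kappa\nu-\mu&=\chi_1'(0)=2s+1-q,\\
\kappa'\beta&=\chi_2(0)=s(1-q/4)-p/8,
\end{align*}
where $\kappa'$ is smooth and non-zero. At $(1,2,3)$, the Jacobian of the right-hand sides with respect to $(s,p,q)$ is
\[
\det\begin{pmatrix}-2&1&-1\\2&0&-1\\ \frac14&-\frac18&-\frac14\end{pmatrix}=\frac34 .
\]
Thus $(\mu,\nu,\beta)$ are local coordinates on this three-parameter family.

\medskip\noindent\textbf{Step 4: Rescaling.} Choose $(\mu,\nu,\beta)=(\eps^4,b\eps^2,a\eps^2)$, so that $\lambda-\lambda_0=O(\eps^2)$. Set
\[
y_1=\tfrac{3\sqrt3}4\eps^3\xi,\qquad y_2=\tfrac{3\sqrt3}4\eps^5\eta,\qquad y_3=\tfrac34\eps^4\zeta,
\]
and use the time $\eps^2t$. The linear terms and the two terms from Step 2 give exactly \eqref{eq:SM}. They have orders $\eps^5$, $\eps^7$ and $\eps^6$ in the equations for $y_1$, $y_2$ and $y_3$, respectively.

All other terms are smaller by a factor $\eps^2$. Indeed, by symmetry the only quadratic terms in the first two equations are $y_1y_3=O(\eps^7)$ and $y_2y_3=O(\eps^9)$. The other quadratic terms in the third equation are $y_1y_2$, $y_2^2$ and $y_3^2$, all $O(\eps^8)$. Terms of degree at least three are $O(\eps^9)$, and the quadratic coefficients differ from their values at $\lambda_0$ by $O(\eps^2)$.

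As in Lemma \ref{lem:amp}, Taylor's formula shows that the rescaled field converges to \eqref{eq:SM} on compact sets, with any prescribed number of derivatives. For small $\eps$, the reduced equation therefore has a Lorenz attractor. The attractor persists under small changes of all the $\sigma_i$ and $\alpha_{ij}$, because $f$ depends smoothly on them. The corresponding densities are close to $\one$, and hence positive. The manifold is exponentially attracting by Proposition \ref{prop:cm} b.).
\end{proof}

\appendix
\section*{Appendix: Cubic terms for the wavenumbers $3^j$}

We derive \eqref{eq:lac}. Write $v=\varphi\one$, where $\varphi=\sum_{j=0}^N\zeta_je^{i3^jx}+\text{c.c.}$ The non-zero Fourier coefficients of $\varphi^2$ at positive wavenumbers are
\[
\begin{array}{lll}
2\zeta_i\zeta_j&\text{at }3^i+3^j,&i<j,\\[2pt]
2\bar\zeta_i\zeta_j&\text{at }3^j-3^i,&i\le j-2,\\[2pt]
\zeta_j^2+2\bar\zeta_j\zeta_{j+1}&\text{at }2\cdot3^j=3^{j+1}-3^j.&
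\end{array}
\]
These wavenumbers are distinct. In base three, their non-zero digits are, respectively, two ones, a block of at least two twos, and a single two.

Let $g$ be a scalar multiplier with a real, even symbol $g_k$ such that $g_0=0$. The coefficient of $\varphi\,g(\varphi^2)$ at $3^j$ is a sum over the wavenumber $m\in\{\pm3^i\}$ of the first factor. The value $m=3^j$ contributes nothing, and the others contribute
\[
\begin{array}{ll}
g_{2\cdot3^j}\big(|\zeta_j|^2\zeta_j+2\bar\zeta_j^{\,2}\zeta_{j+1}\big)&\text{for }m=-3^j,\\[2pt]
g_{2\cdot3^j}\big(\bar\zeta_j^{\,2}\zeta_{j+1}+2|\zeta_{j+1}|^2\zeta_j\big)&\text{for }m=3^{j+1},\\[2pt]
g_{2\cdot3^{j-1}}\big(\zeta_{j-1}^3+2|\zeta_{j-1}|^2\zeta_j\big)&\text{for }m=3^{j-1},\\[2pt]
2g_{|3^i-3^j|}|\zeta_i|^2\zeta_j&\text{for }m=3^i,\ |i-j|\ge2,\\[2pt]
2g_{3^i+3^j}|\zeta_i|^2\zeta_j&\text{for }m=-3^i,\ i\ne j .
\end{array}
\]
Their sum is
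\[
g_{2\cdot3^j}\big(|\zeta_j|^2\zeta_j+3\bar\zeta_j^{\,2}\zeta_{j+1}\big)+g_{2\cdot3^{j-1}}\zeta_{j-1}^3+2\sum_{i\ne j}\big(g_{3^i+3^j}+g_{|3^i-3^j|}\big)|\zeta_i|^2\zeta_j .
\]
Taking $g_k=1$ for $k\neq0$ and adding the contribution $2\zeta_j\sum_i|\zeta_i|^2$ of the zero mode, we find that the coefficient of $\varphi^3$ at $3^j$ is
\[
3|\zeta_j|^2\zeta_j+3\bar\zeta_j^{\,2}\zeta_{j+1}+\zeta_{j-1}^3+6\sum_{i\ne j}|\zeta_i|^2\zeta_j .
\]
At the wavenumber $3^j$, the projection $\Pi$ is $\one\ell_j$, and $-\p_x^2$ is multiplication by $9^j$. Applying $\ell_j$ to $v\circ G(v\circ v)$ gives $\varphi\,g(\varphi^2)$, where $g$ has the symbol $\ell_jM_k^{-1}\one$. Inserting these expressions into \eqref{eq:amp} yields \eqref{eq:lac}.

\end{document}
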